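\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\eps}{\varepsilon}
\newenvironment{algo}[1]{\par\medskip\noindent\hrulefill\par\noindent\textsc{#1}\begin{enumerate}}{\end{enumerate}\noindent\hrulefill\par\medskip}

\title{Exact simulation of one-dimensional stochastic differential equations with local time terms and fractional noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\'Etor\'e and Martinez showed how to simulate exactly a Brownian SDE containing the local time at zero of its solution. We obtain exact simulation when the noise is a fractional Brownian motion, for every Hurst index $H\le 1/2$. This is the whole range in which the skew fractional Brownian motion exists. The drift is only bounded and measurable, and for $H<1/2$ the local times may be weighted by any finite signed measure. Although the solution is not Markovian, all moments of the running time are bounded by polynomials in the horizon and in the size of the coefficients. The dependence of the number of drift evaluations on the size of the drift is optimal.

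\medskip\noindent\textbf{Keywords:} Exact simulation; Local time; Skew fractional Brownian motion; Bernoulli factory.
\end{abstract}

\section{Introduction}

\subsection{Presentation}

A simulation method for an SDE is exact if it stops after finitely many operations and its output has precisely the law of the solution at the requested times. Beskos, Papaspiliopoulos and Roberts \cite{BR,BPR} constructed such methods for one-dimensional equations with a smooth drift.

\'Etor\'e and Martinez \cite{EM} brought local times into this theory. They treat
\[
dX_t=dW_t+b(X_t)\,dt+\beta\,dL^0_t(X),\qquad 0<|\beta|<1,
\]
where $W$ is a Brownian motion and $b$ is bounded, with a bounded derivative away from $0$. The case $\beta=0$ was solved in \cite{EM2,PRT}, and drifts with several jumps in \cite{DMR}. For multivariate diffusions with regular coefficients, exact methods were given in \cite{BZ} and, with finite expected cost, by Blanchet, Jin and Liu \cite{BJL}. In all these works the noise is Brownian.

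Equations with local time also make sense when the noise is a fractional Brownian motion (fBM) $B$ of Hurst index $H<1/2$. Their basic example, $X=x+B+\beta L^0(X)$, is called the skew fBM \cite{ART}. Butkovsky, L\^e and Mytnik \cite{BLM} proved that it exists for all $H<1/2$. The numerical results that we know for it are approximate and cover part of this range: the tamed Euler scheme of \cite{GHR} is shown to converge for a Dirac drift when $H\le1/4$. The $\eps$-strong method of \cite{CDN} is also approximate and concerns regular coefficients.

We study the equation
\begin{equation}\label{sde}
X_t=x+B_t+\int_0^t b(s,X_s)\,ds+\int_\R L^a_t(X)\,\nu(da),\qquad 0\le t\le T .
\end{equation}
Theorem \ref{main} gives an exact algorithm of polynomial cost for every $H<1/2$, every bounded Borel $b$ and every finite signed measure $\nu$. Thus there may be infinitely many skew points, with coefficients of any size. The algorithm also works for $H=1/2$ and $\nu=\beta\delta_0$, so that every equation of \cite{EM} is covered. For $H>1/2$ the skew fBM does not exist.

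The method of \cite{EM} uses the It\^o--Tanaka formula, the Markov property and an explicit skew density. None of them is available for $H<1/2$. Our main idea is to split the noise, along a time grid, into three independent Gaussian processes:
\[
B=S+\sigma W+V .
\]
Here $W$ is a Brownian motion and $V$ is a string of independent fractional bridges. The process $S$ carries all the memory, and given $S$ the solution is a Markov chain on the grid. We expand the transition density of this chain in powers of the drift. On a time gap of length $\Delta$, the process $V$ smooths a Dirac mass at a price $\Delta^{-H}$, and $W$ absorbs a derivative at a price $\Delta^{-1/2}$. The product is integrable exactly when $H<1/2$. A convexity argument bounds the density from below. We can then sample it by rejection while looking at finitely many values of $S$.

Several tools are borrowed. Randomised parametrix series with Beta distributed times appear in \cite{BK,AK}, and \cite{BJL} turns such series into acceptance tests. Bernoulli factories \cite{NP,Hu} were applied to diffusions in \cite{LKPR,BZ}. The a priori estimate in Section \ref{sec-approx} follows an idea of \cite{BLM}.

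\subsection{Organisation of the paper}

Section \ref{sec-pb} contains the assumptions and the main theorem. The splitting and the algorithm are given in Section \ref{sec-algo}. Section \ref{sec-approx} identifies the law of the solution as a limit. We compute the law of one step of the algorithm in Section \ref{sec-law} and sample it in Section \ref{sec-step}. Section \ref{sec-disc} discusses sharpness and what remains open.

\section{The exact simulation problem}\label{sec-pb}

\subsection{Assumptions}

The process $B$ is centred Gaussian, with $B_0=0$ and $\E(B_t-B_s)^2=|t-s|^{2H}$. Until Section \ref{sec-disc} we assume the following.
\begin{itemize}
\item[--] The function $b:[0,T]\times\R\to\R$ is Borel and $|b|\le K$.
\item[--] Either $H<1/2$ and $\nu$ is a finite signed measure, of total variation $\|\nu\|$; or $H=1/2$ and $\nu=\beta\delta_0$ with $|\beta|<1$.
\end{itemize}
The algorithm knows $H$, $x$, $K$ and $\|\nu\|$, as well as $\beta$ if $H=1/2$. A \emph{call to $b$} returns its value at one point. A \emph{call to $\nu$} returns a point drawn from $|\nu|/\|\nu\|$, with the sign $d\nu/d|\nu|$ at that point. We work with exact real numbers. Calls, arithmetic operations, comparisons, elementary functions, the function $\Gamma$, and uniform, normal or gamma variates each count as one operation.

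\subsection{Known facts on equation \eqref{sde}}

Let $g_v$ be the centred normal density of variance $v$, and $\varphi=g_1$. A superscript $\eps$ on a coefficient denotes convolution in space with $g_\eps$. We put
\[
\mu(t,dz)=b(t,z)\,dz+\nu(dz),\qquad \mu^\eps(t,z)=b^\eps(t,z)+\nu^\eps(z).
\]
As in \cite{NO}, $B$ is an $(\cF_t)$-fBM if the Brownian motion in its Volterra representation is an $(\cF_t)$-Brownian motion. The law of $B$ given $\cF_s$ is then its law given $(B_u)_{u\le s}$.

A \emph{solution} of \eqref{sde} is a continuous adapted process $X$, on a space carrying an $(\cF_t)$-fBM, such that $A=X-x-B-\int_0^\cdot b(s,X_s)ds$ has finite variation and
\begin{equation}\label{defA}
A_t=\lim_{\eps\to0}\int_0^t\nu^\eps(X_s)\,ds\quad\text{in probability, for every }t .
\end{equation}
For $H=1/2$ this says that $A$ is $\beta$ times the symmetric local time at $0$.

Solutions exist. Suppose first that $b=0$. For $H=1/2$ see \cite{HS}. For $H<1/2$, it is proved in \cite[Section 2]{BLM} that for every finite signed $\nu$ there is a weak solution with $A$ of finite variation and satisfying \eqref{defA}, and that $A_t=\int L^a_t(X)\nu(da)$ for the occupation density $L$. To add $b$, use Girsanov's theorem \cite{NO}: if $H\le1/2$ and $u$ is bounded and progressively measurable, then $B-\int_0^\cdot u_s\,ds$ is an $(\cF_t)$-fBM under an equivalent probability.

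The weak uniqueness theorem of \cite{BM} applies to general measures when $H<1/3$. We need the target law to be identified for all $H<1/2$, so we prove this as an auxiliary step in Section \ref{sec-approx}.

\subsection{Main result}

\begin{thm}\label{main}
Let $0<\theta_1<\dots<\theta_k=T$. The algorithm of Section \ref{sec-algo} stops almost surely, and its output has the law of $(X_{\theta_1},\dots,X_{\theta_k})$ for any solution $X$ of \eqref{sde}. Put
\[
N=k+K^2T^{2-2H}+\|\nu\|^{2/(1-2H)}\,T^2,
\]
the last term being omitted if $H=1/2$. For every $p\in[1,\infty)$, the number of calls to $b$ and $\nu$ has $L^p$ norm at most $CN$, and the total number of operations has $L^p$ norm at most $CN^3$. The constant $C$ depends only on $H$ and $p$, and also on $\beta$ if $H=1/2$.
\end{thm}

Neither the range of $H$ nor the term $K^2T^{2-2H}$ can be improved; see Proposition \ref{sharp}.

\section{Exact simulation}\label{sec-algo}

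\subsection{Notations}

\begin{itemize}
\item[--] For $H<1/2$ we set $\alpha=\frac12-H$, $\sigma^2=2HT^{2H-1}$, $\kappa^{-2}=1+\frac{2(1+1/H)^2}{1-2H}$ and, with $1/0=\infty$,
\[
\tau_*=\min\Big\{\Big(\frac{\alpha^2\sigma}{48K}\Big)^2,\Big(\frac{\alpha^2\sigma\kappa}{48\|\nu\|}\Big)^{1/\alpha}\Big\}.
\]
\item[--] For $H=1/2$ we set $\alpha=\frac12$, $\sigma=1$, $\tau_*=1/(4K^2)$ and $S=0$.
\item[--] The \emph{fractional bridge} $U$ is an fBM on $[0,1]$ conditioned to vanish at time $1$.
\item[--] For an interval $I$ we write $[f]_I^2=\iint_{I^2}(f(s)-f(r))^2|s-r|^{2H-2}\,ds\,dr$.
\end{itemize}

\subsection{Splitting of the noise}

In this subsection $H<1/2$ and $c_H=H(1-2H)/2$. For a step function $f$ supported in $[0,t]$ we have the classical formula
\begin{equation}\label{var}
\Var\Big(\int f\,dB\Big)=c_H[f]^2_{[0,t]}+H\int_0^tf(s)^2\big(s^{2H-1}+(t-s)^{2H-1}\big)ds .
\end{equation}
Indeed the right side equals $c_H[f]_\R^2$. The two sides agree on indicators of intervals, hence on all step functions by polarisation.

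\begin{lem}\label{gauss}
Let $0\le r\le s<t\le T$.
\begin{itemize}
\item[(a)] $\Var(B_t\mid\cF_s)\ge\frac12(t-s)^{2H}$.
\item[(b)] Given $\cF_r$, the process $(B_u-\E[B_u|\cF_r])_{u\ge r}$ has the law of $\frac{\sigma}{\sqrt2}(W_u-W_r)+G_u$. Here $W$ is a Brownian motion and $G$ is an independent continuous centred Gaussian process with $\Var(G_t\mid G_u,\ r\le u\le s)\ge\frac14(t-s)^{2H}$.
\item[(c)] If $0=s_0<s_1<\dots<s_{l+1}=1$, the density of $(U_{s_1},\dots,U_{s_l})$ is at most $\prod_{j=0}^l(s_{j+1}-s_j)^{-H}$.
\end{itemize}
\end{lem}

\begin{proof}
(a) The conditional variance is the infimum of \eqref{var} over those $f$ which equal $1$ on $(s,t]$. It is therefore at least $H\int_s^t(t-u)^{2H-1}du$.

(b) For $f$ supported in $(r,T]$, the form $Q(f)=\Var(\int f\,dB\mid\cF_r)$ is the infimum of \eqref{var}, with $t=T$, over all extensions of $f$ to $[0,r]$. Hence $Q(f)\ge\sigma^2\int f^2$. Let $G$ have the variance form $Q(f)-\frac12\sigma^2\int f^2$, which lies between $Q(f)/2$ and $Q(f)$. The upper bound gives continuity. The lower bound and (a) give the conditional variance.

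(c) This density is that of $(B_{s_1},\dots,B_{s_l},B_1)$, with last argument $0$, divided by $(2\pi)^{-1/2}$. Write the latter as a product of conditional densities. The first is at most $(2\pi)^{-1/2}s_1^{-H}$, and (a) bounds the others.
\end{proof}

Let $0=u_0<\dots<u_\ell=T$ be a grid, with blocks $I_i=[u_i,u_{i+1}]$ of lengths $\tau_i$. Take independent copies $U^i$ of $U$ and set $V_{u_i+\tau_it}=\kappa\tau_i^HU^i_t$ for $t\in[0,1]$.

\begin{lem}\label{split}
The function $\E B_sB_t-\sigma^2\min(s,t)-\E V_sV_t$ is the covariance of a continuous centred Gaussian process $S$. Consequently, if $S$, $V$ and the Brownian motion $W$ are independent, then $S+\sigma W+V$ is an fBM on $[0,T]$.
\end{lem}

\begin{proof}
\emph{Step 1: a Hardy inequality.} Let $f$ be a step function on $[0,1]$ with mean $\bar f$, and let $\|\cdot\|_*$ be the norm of $L^2(s^{2H-1}ds)$. Put $h(s)=f(s)-s^{-1}\int_0^sf$ on $(0,1]$ and $h=0$ beyond $1$. By Jensen's inequality,
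\[
\|h\|_*^2\le\int_0^1s^{2H-2}\int_0^s(f(s)-f(r))^2dr\,ds\le\tfrac12[f]^2_{[0,1]} .
\]
The derivative of $s^{-1}\int_0^sf$ is $h(s)/s$, so $f(s)-\bar f=h(s)-\int_1^\infty h(sv)\,dv/v$ on $(0,1]$. Since $\|h(v\,\cdot)\|_*=v^{-H}\|h\|_*$, Minkowski's inequality gives
\[
\int_0^1(f-\bar f)^2s^{2H-1}ds\le\tfrac12(1+1/H)^2[f]^2_{[0,1]} .
\]
By symmetry the same holds with the weight $(1-s)^{2H-1}$.

\emph{Step 2.} From \eqref{var} and Step 1,
\[
\Var\int_0^1f\,dU\le\Var\int_0^1(f-\bar f)\,dB\le\big(c_H+H(1+1/H)^2\big)[f]^2_{[0,1]}=\kappa^{-2}c_H[f]^2_{[0,1]} .
\]
Now let $f$ be a step function on $[0,T]$. By scaling and independence,
\[
\Var\int f\,dV\le c_H\sum_i[f]^2_{I_i}\le c_H[f]^2_{[0,T]}.
\]
The second term of \eqref{var}, with $t=T$, is at least $\sigma^2\int f^2$. So the function in the statement is positive semidefinite. Continuity follows from $\E(S_t-S_s)^2\le|t-s|^{2H}$.
\end{proof}

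\subsection{Presentation of the algorithm}

To each block, starting point and path of $S$, Section \ref{sec-law} attaches a probability density $\varphi R$.

\begin{algo}{Exact simulation algorithm for \eqref{sde}}
\item Put $\theta_0=0$. Cut each $[\theta_{j-1},\theta_j]$ into the least number of equal blocks of length at most $\tau_*$. This gives the grid $u_0,\dots,u_\ell$. Set $y_0=x$.
\item For $i=0,\dots,\ell-1$, draw $w$ from the density $\varphi R$ attached to $(I_i,y_i,S)$, by the method of Section \ref{sec-step}. Set
\begin{equation}\label{chain}
y_{i+1}=y_i+S_{u_{i+1}}-S_{u_i}+\sigma\sqrt{\tau_i}\,w .
\end{equation}
Whenever a new value of $S$ is needed, draw it from its Gaussian law given all the values of $S$ drawn so far, and store it.
\item Return the $y_i$ that correspond to $\theta_1,\dots,\theta_k$.
\end{algo}

\begin{rem}
The values of $S$ drawn during rejected trials are kept, so one path of $S$ serves for the whole run. Its covariance is explicit. The definitions of $\sigma$ and $\tau_*$ give $\ell\le k+T/\tau_*\le C_HN$.
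\end{rem}

\section{Identification of the law of the solution}\label{sec-approx}

Let $X^\eps$ solve, path by path, the equation $X^\eps_t=x+B_t+\int_0^t\mu^\eps(s,X^\eps_s)ds$, whose drift is bounded and Lipschitz in space.

\begin{prop}\label{approx}
Let $H<1/2$ and let $X$ be any solution of \eqref{sde}. Then $X^\eps\to X$ in law in $C([0,T])$. In particular the law of $X$ is unique.
\end{prop}

\begin{proof}
Write $\E_s=\E[\,\cdot\,|\cF_s]$, and $|\psi|_{s,t}$ for the variation of $\psi$ on $[s,t]$. In this proof constants may depend on $H,T,K,\|\nu\|$, but never on a smoothing parameter.

\emph{Step 1: an a priori bound.} Let $\psi$ be continuous and adapted, with integrable variation, and put $Y=x+B+\psi$. Let $f\ge0$ be smooth and integrable, with a bounded derivative. For $s<r$,
\[
f(Y_r)=f(x+B_r+\psi_s)+\int_s^rf'(x+B_r+\psi_u)\,d\psi_u .
\]
Under $\E_s$ we may condition the integrand on $\cF_u$, as one sees from Riemann sums taken at right endpoints. By Lemma \ref{gauss}(a),
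\begin{equation}\label{kry0}
\E_sf(Y_r)\le C\|f\|_{L^1}\Big((r-s)^{-H}+\E_s\int_s^r(r-u)^{-2H}|d\psi_u|\Big).
\end{equation}
Taking $f=|\nu|^\eps$ and integrating in $r$, we get
\begin{equation}\label{kry1}
\E_s\int_s^t|\nu|^\eps(Y_r)\,dr\le C(t-s)^{1-H}+C(t-s)^{1-2H}\,\E_s|\psi|_{s,t}.
\end{equation}
Let $\psi$ be $X-x-B$, stopped when its variation reaches $m$. Choose a sequence $\eps\to0$ along which \eqref{defA} holds almost surely at all rational times. Along it,
\[
|\psi|_{s,t}\le K(t-s)+\liminf\int_s^t|\nu|^\eps(Y_r)\,dr .
\]
Apply Fatou's lemma and \eqref{kry1}. When $t-s$ is below a fixed constant, the last term of \eqref{kry1} is absorbed on the left, and $\E_s|\psi|_{s,t}\le C(t-s)^{1-H}$. Let $m\to\infty$ and add up short intervals. The bound then holds for all $s<t$ and for $\psi=X-x-B$, which is the meaning of $\psi$ from now on.

Insert this in \eqref{kry1}, and use $(\int_s^tF)^2=2\int_s^tF_r\int_r^tF_u\,du\,dr$. We obtain
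\begin{equation}\label{kry}
\E_s\int_s^t|\mu^\eps(r,X_r)|\,dr\le C(t-s)^{1-H},\qquad
\E\Big(\int_s^t|\mu^\eps(r,X_r)|\,dr\Big)^2\le C(t-s)^{2-2H}.
\end{equation}
The same argument, without stopping, gives \eqref{kry} with $X^\eps$ in place of $X$. As $2-2H>1$, the family $(X^\eps)$ is tight.

By \eqref{kry0} with $s=0$, $X_r$ has a density for almost every $r$. Hence $b^\eps(r,X_r)\to b(r,X_r)$ in $L^1(dr\otimes d\mathbb P)$, and $\int_0^t\mu^\eps(r,X_r)dr\to\psi_t$ in $L^1$. Let $F$ be a bounded continuous process, adapted or not. Approximating it by step processes and using \eqref{kry}, we find
\begin{equation}\label{weak}
\E\int_0^tF_r\,d\psi_r=\lim_{\eps\to0}\E\int_0^tF_r\,\mu^\eps(r,X_r)\,dr .
\end{equation}

\emph{Step 2: an expansion.} Fix a continuous real function $h$, on which constants may now depend, and put $\Phi_0(\omega)=\exp(i\int_0^Th(t)\omega_t\,dt)$. By tightness it suffices to prove that $\E\Phi_0(X^\eps)\to\E\Phi_0(X)$.

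Let $D_r$ be the derivative in the direction $\mathbf 1_{(r,T]}$. For $T=r_0>r_1>\dots>r_n>0$ and $\eps_1,\dots,\eps_n>0$, define
\[
\Phi_n(\omega)=\mu^{\eps_n}(r_n,\omega_{r_n})\,D_{r_n}\Phi_{n-1}(\omega).
\]
This is $\Phi_0(\omega)$ times a bounded smooth function of $\omega_{r_1},\dots,\omega_{r_n}$ with bounded derivatives. Put $X^{[r]}=x+B+\psi_{\cdot\wedge r}$, so that $X^{[r]}_r=X_r$. The chain rule gives
\[
\Phi_n(X^{[r_n]})=\Phi_n(x+B)+\int_0^{r_n}D_r\Phi_n(X^{[r]})\,d\psi_r .
\]
Take expectations, apply \eqref{weak} and iterate. At each stage the convergence is bounded in the earlier time variables, by \eqref{kry}. Therefore
\begin{equation}\label{expand}
\E\Phi_0(X)=\lim_{\eps_1\to0}\cdots\lim_{\eps_n\to0}\Big(\sum_{j<n}\mathcal I_j+\mathcal J_n\Big),
\end{equation}
where $\mathcal I_j=\int\E\Phi_j(x+B)\,dr_1\cdots dr_j$ and $\mathcal J_n=\int\E\Phi_n(X^{[r_n]})\,dr_1\cdots dr_n$, the integrals being over ordered times. The same identity holds for $X^\eps$, with every $\eps_j$ equal to $\eps$ and no limits.

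\emph{Step 3: the remainder.} Condition on $\cF_{r_n}$ and represent the future of $\omega=X^{[r_n]}$ by Lemma \ref{gauss}(b). Put $d_j=r_{j-1}-r_j$ and
\[
\chi_j=\frac{\sqrt2\,(W_{r_{j-1}}-W_{r_j})}{\sigma d_j}+i\int_{r_j}^{r_{j-1}}h(t)\,\frac{r_{j-1}-t}{d_j}\,dt .
\]
We claim that
\begin{equation}\label{ibp}
\E_{r_n}\big[D_{r_n}\Phi_{n-1}(\omega)\big]=\E_{r_n}\Big[\Phi_0(\omega)\prod_{j=1}^{n-1}\mu^{\eps_j}(r_j,\omega_{r_j})\prod_{j=1}^n\chi_j\Big].
\end{equation}
Indeed, $\mathbf 1_{(r_j,T]}$ is the sum of a ramp, rising linearly from $0$ to $1$ on $[r_j,r_{j-1}]$, and of a function vanishing outside $(r_j,r_{j-1})$. Gaussian integration by parts in $W$ turns the derivative along the ramp into the first term of $\chi_j$. The other derivative acts only on $\Phi_0$ and gives the second term. We do this for $j=n,n-1,\dots,1$. The factors already extracted depend on the path up to time $r_j$, so the $j$th ramp does not affect them. This proves \eqref{ibp}.

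Take absolute values in \eqref{ibp}. Integrate first over $G$, one time after another. By Lemma \ref{gauss}(b) the $j$th drift factor contributes at most $Cd_{j+1}^{-H}$. Then integrate over $W$. The $\chi_j$ are independent and $\E|\chi_j|\le Cd_j^{-1/2}$. So \eqref{ibp} is bounded by $C^n\prod_{j=1}^nd_j^{\alpha-1}$. Its integral over $r_1,\dots,r_{n-1}$ is at most $C^n(T-r_n)^{n\alpha-1}/\Gamma(n\alpha)$. With \eqref{kry} this gives, for $n\alpha\ge1$,
\[
|\mathcal J_n|\le C^n/\Gamma(n\alpha),
\]
both for $X$ and for $X^\eps$.

\emph{Step 4: the main terms.} The same integration by parts, using Lemma \ref{gauss}(b) at time $0$, gives
\[
\E\Phi_j(x+B)=\E\Big[\Phi_0(x+B)\prod_{l=1}^j\mu^{\eps_l}(r_l,x+B_{r_l})\chi_l\Big]=\int_{\R^j}F(z)\prod_{l=1}^j\mu^{\eps_l}(r_l,z_l)\,dz .
\]
Here $F$ is the product of a nondegenerate Gaussian density, a polynomial and an imaginary exponential, and does not depend on the $\eps_l$. The expression thus converges as $(\eps_1,\dots,\eps_j)\to0$ jointly. As in Step 3, it is dominated by the integrable function $C^jr_j^{-H}\prod_ld_l^{\alpha-1}$. So $\mathcal I_j$ has a joint limit. By \eqref{expand},
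\[
\limsup_{\eps\to0}|\E\Phi_0(X^\eps)-\E\Phi_0(X)|\le2C^n/\Gamma(n\alpha),
\]
and we let $n\to\infty$.
\end{proof}

\section{Computation of the law of one step}\label{sec-law}

\subsection{A class of series}

Let $\cT_n=\{t:0<t_1<\dots<t_n<1\}$, with $t_0=0$ and $t_{n+1}=1$; the set $\cT_0$ is a point of mass one. Under $\E^w$, the process $W$ is a Brownian bridge from $0$ to $w$ on $[0,1]$. For $0\le j\le n$ put
\[
\Delta_j=t_{j+1}-t_j,\qquad \xi_j=(W_{t_{j+1}}-W_{t_j})/\sqrt{\Delta_j}.
\]
Then $\xi=we+\zeta$, where $e=(\sqrt{\Delta_j})_j$ is a unit vector and $\zeta$ is standard Gaussian on the $n$-dimensional space $e^\perp$. We use Dirichlet's integral
\[
\mathsf D_n:=\int_{\cT_n}\prod_{j=0}^n\Delta_j^{\alpha-1}dt=\frac{\Gamma(\alpha)^{n+1}}{\Gamma((n+1)\alpha)}\le2\alpha^{-n-1}.
\]
Our densities will be of the form $\varphi R$, with
\begin{equation}\label{series}
R(w)=\sum_{n\ge0}\int_{\cT_n}\E^w[\Psi_n]\,dt,\qquad
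|\Psi_n|\le2\prod_{j=0}^n\Delta_j^{\alpha-1}(1+|\xi_j|).
\end{equation}
Here $\Psi_n$ is a random weight which can be drawn once $t$ and the $W_{t_j}$ are known.

\begin{lem}\label{estim}
There is a constant $C_\alpha>0$ with the following property. Put
\[
M(w)=\exp\big(C_\alpha(1+|w|^{2/(1+2\alpha)})\big).
\]
Every series \eqref{series} converges absolutely. From one draw of $\Psi_n$, where $n$ is chosen with probability $2^{-n-1}$, we can build a variable $Z$ with $\E Z=R(w)$ and $|Z|\le M(w)$.
\end{lem}

\begin{proof}
Given $n$, draw $(\Delta_j)$ from the Dirichlet law with all parameters $\alpha$. Draw $\zeta$ centred Gaussian on $e^\perp$ with \emph{twice} the standard covariance, and define the $W_{t_j}$ by $\xi=we+\zeta$. Set
\[
Z=2^{n+1}\,\mathsf D_n\,2^{n/2}e^{-|\zeta|^2/4}\,\Psi_n\prod_{j=0}^n\Delta_j^{1-\alpha}.
\]
Let $m=n+1$. We have $1+|\xi_j|\le(1+|w|\sqrt{\Delta_j})(1+|\zeta_j|)$, $1+|s|\le2e^{s^2/4}$ and $\sum_j\sqrt{\Delta_j}\le\sqrt m$. The arithmetic--geometric mean inequality and Stirling's formula give
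\[
|Z|\le2\cdot6^m\,\mathsf D_n\,(1+|w|/\sqrt m)^m\le(Cm^{-\alpha})^m+(C|w|m^{-\alpha-1/2})^m,
\]
with $C$ depending only on $\alpha$. Since $(ym^{-\rho})^m\le\exp(\rho y^{1/\rho})$ for $y,\rho>0$, this is at most $M(w)$ for a suitable $C_\alpha$. The factor multiplying $\Psi_n$ in $Z$ is the likelihood ratio of $(n,t,\zeta)$. So the series converges absolutely and $\E Z=R(w)$.
\end{proof}

The exponent $2/(1+2\alpha)$ is less than $2$. Hence every power of $M$ is integrable against $\varphi$.

\subsection{The case $H<1/2$}

Fix a block $[u,u+\tau]$ with $\tau\le\tau_*$, a starting point $y$ and a path $S$. Put $\gamma(t)=y+S_{u+\tau t}-S_u$. For $t\in\cT_n$ and $J\subset\{1,\dots,n\}$, let $\pi_J$ be the density of $(\kappa\tau^HU_{t_j})_{j\in J}$, with $\pi_\emptyset=1$. For $z\in\R^n$ put $c_j=\gamma(t_j)+\sigma\sqrt\tau z_j$ and
\[
m_n(t,z)=\Big(\frac{\sqrt\tau}{\sigma}\Big)^n\int_{\R^n}\pi_{\{1,\dots,n\}}\big((x_j-c_j)_j\big)\prod_{j=1}^n\mu(u+\tau t_j,dx_j).
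\]
We define
\begin{equation}\label{defR}
R(w)=\sum_{n\ge0}\int_{\cT_n}\E^w\Big[m_n\big(t,(W_{t_j})_j\big)\prod_{j=1}^n\frac{\xi_j}{\sqrt{\Delta_j}}\Big]dt .
\end{equation}
Replacing $\mu$ by $\mu^\eps$ defines $m_n^\eps$ and $R^\eps$.

\begin{lem}\label{weights}
Let $\eta=\alpha^2/24$. With $n$ calls to $b$ or $\nu$, at most $n+1$ values of $S$ and $O((n+1)^3)$ further operations, we can draw $\Theta_n$ such that
\[
\E\Theta_n=m_n(t,z),\qquad|\Theta_n|\le\eta^n\prod_{j=0}^n\Delta_j^{-H}.
\]
The same bound holds for $|m_n|$ and $|m_n^\eps|$, and $m_n^\eps\to m_n$ pointwise.
\end{lem}

\begin{proof}
Choose $J$ uniformly among the $2^n$ subsets. For $j\in J$, call $\nu$ to get a point $x_j$ and a sign $s_j$, and put $v_j=x_j-c_j$. (If $\nu=0$ and $J\neq\emptyset$, return $0$.) Draw $(v_j)_{j\notin J}$ from the law of $(\kappa\tau^HU_{t_j})_{j\notin J}$ given that $\kappa\tau^HU_{t_j}=v_j$ for $j\in J$. Return
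\[
\Theta_n=\Big(\frac{2\sqrt\tau}{\sigma}\Big)^n\pi_J\big((v_j)_{j\in J}\big)\prod_{j\in J}\big(\|\nu\|s_j\big)\prod_{j\notin J}b(u+\tau t_j,c_j+v_j).
\]
Expanding the product of the measures $b\,dx+\nu$ shows that $\E\Theta_n=m_n$.

Each gap between consecutive points of $\{0,1\}\cup\{t_j:j\in J\}$ is a sum of some of the $\Delta_j$, and all $\Delta_j\le1$. So Lemma \ref{gauss}(c) gives $\pi_J\le(\kappa\tau^H)^{-|J|}\prod_{j=0}^n\Delta_j^{-H}$. The bound follows, because $\tau\le\tau_*$ means that
\[
\frac{2\sqrt\tau}{\sigma}\max\Big(K,\frac{\|\nu\|}{\kappa\tau^H}\Big)\le\eta .
\]
It also applies to $m^\eps_n$, since $|b^\eps|\le K$ and $\|\nu^\eps\|_{L^1}\le\|\nu\|$. Finally $m_n^\eps$ is obtained from $m_n$ by adding $\eps$ times the identity to the covariance of a nondegenerate Gaussian density. This gives the convergence.
\end{proof}

Thus \eqref{defR} is of the form \eqref{series}, with $\Psi_n=\Theta_n\prod_{j=1}^n\xi_j/\sqrt{\Delta_j}$.

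\begin{prop}\label{fract}
The function $\varphi R$ is a probability density and $R(w)\ge\frac12\,3^{-|w|}$. If $S$ is the process of Lemma \ref{split}, the chain \eqref{chain} has the law of $(X_{u_i})_{i\le\ell}$.
\end{prop}

\begin{proof}
\emph{Step 1: Duhamel's formula.} Let $a(t,z)$ be bounded, Borel, and Lipschitz in $z$. Let $dY=dW+a(t,Y)dt$ with $Y_0=0$. For $\lambda\in\R$, the measure $\E[\exp(\lambda\int_0^1a(t,Y_t)dt);\,Y_1\in dw]$ has the density
\begin{equation}\label{duh}
\varphi(w)\sum_{n\ge0}\int_{\cT_n}\E^w\Big[\prod_{j=1}^na(t_j,W_{t_j})\Big(\frac{\xi_j}{\sqrt{\Delta_j}}+\lambda\Big)\Big]dt .
\end{equation}
To see this, apply It\^o's formula to $e^{\lambda\int_0^ta}\,(g_{1-t}*f)(Y_t)$ and iterate, using $\partial_zg_\Delta(z'-z)=\frac{z'-z}{\Delta}g_\Delta(z'-z)$. The $n$th remainder is $O(C^n/\Gamma(1+n/2))$. By dominated convergence \eqref{duh} is continuous in $w$.

\emph{Step 2: the law of the chain.} The process $X^\eps$ is a function of the path of $B$, so we may take $B=S+\sigma W+V$. Suppose $X^\eps_u=y$, and write on the block
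\[
X^\eps_{u+\tau t}=\gamma(t)+\kappa\tau^HU_t+\sigma\sqrt\tau\,Y_t .
\]
After Brownian scaling, $Y$ is as in Step 1 with the drift
\[
a^\eps(t,z)=\frac{\sqrt\tau}{\sigma}\,\mu^\eps\big(u+\tau t,\ \gamma(t)+\kappa\tau^HU_t+\sigma\sqrt\tau z\big).
\]
The average of $\prod_ja^\eps(t_j,z_j)$ over $U$ is $m_n^\eps(t,z)$. So by \eqref{duh} with $\lambda=0$, the density of $Y_1$ given $S$ is $\varphi R^\eps$. We have $U_1=0$, and the noises $(W,U)$ of different blocks are independent. Therefore, given $S$, the sequence $(X^\eps_{u_i})$ is the chain \eqref{chain} with $R^\eps$ in place of $R$.

Lemmas \ref{estim} and \ref{weights} and dominated convergence give $R^\eps\to R$ pointwise, with $0\le R^\eps\le M$. Hence $\varphi R$ is a probability density. Given $S$, the joint density of $(X^\eps_{u_1},\dots,X^\eps_{u_\ell})$ converges pointwise to that of \eqref{chain}. Scheff\'e's lemma and Proposition \ref{approx} identify the law of the chain.

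\emph{Step 3: the lower bound.} Fix $w$ and $\eps$, and put
\[
\Lambda(\lambda)=\sum_{n\ge0}\int_{\cT_n}\E^0\Big[m_n^\eps\big(t,(W_{t_j}+wt_j)_j\big)\prod_{j=1}^n\Big(\frac{\xi_j}{\sqrt{\Delta_j}}+\lambda\Big)\Big]dt .
\]
Adding $wt$ to a bridge ending at $0$ gives a bridge ending at $w$. Thus $R^\eps(w)=\Lambda(w)$.

Now apply Step 1 with the drift $\tilde a(t,z)=a^\eps(t,z+wt)$. It shows that $\varphi(0)\Lambda(\lambda)$ is the average over $U$ of
\[
\lim_{\delta\to0}\frac1{2\delta}\,\E\Big[e^{\lambda\int_0^1\tilde a(t,Y_t)dt};\ |Y_1|<\delta\ \Big|\ U\Big].
\]
By H\"older's inequality, $\Lambda$ is log-convex.

Under $\E^0$ we have $\E^0\prod_{j=1}^n(1+|\xi_j|)\le2^n\,\E e^{|\zeta|^2/4}\le3^n$. So for $|\lambda|\le1$, Lemma \ref{weights} gives
\[
|\Lambda(\lambda)-1|\le\sum_{n\ge1}(3\eta)^n\mathsf D_n\le12\eta/\alpha^2=\tfrac12 .
\]
For $w\ge0$, log-convexity gives $\Lambda(0)^{1+w}\le\Lambda(-1)^w\Lambda(w)$, whence $\Lambda(w)\ge\frac123^{-w}$. For $w<0$ use $\Lambda(1)$ instead. Finally let $\eps\to0$.
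\end{proof}

\subsection{The case $H=1/2$}

Given $X_u=y$, put $Y_t=(X_{u+\tau t}-y)/\sqrt\tau$. This process is skewed at $z_0=-y/\sqrt\tau$. Its drift is $a(t,z)=\sqrt\tau\,b(u+\tau t,y+\sqrt\tau z)$, and $|a|\le\frac12$. Without the drift, its transition density would be (see for instance \cite{EM})
\[
q_t(z,z')=g_t(z'-z)+\beta\operatorname{sgn}(z'-z_0)\,g_t(|z-z_0|+|z'-z_0|).
\]
For $s\ge r\ge0$ we have $se^{-s^2/2}\le(1+r)e^{-r^2/2}$. Therefore
\[
1-|\beta|\le\frac{q_t(z,z')}{g_t(z'-z)}\le2,\qquad
\frac{|\partial_zq_t(z,z')|}{g_t(z'-z)}\le\frac2{\sqrt t}\Big(1+\frac{|z'-z|}{\sqrt t}\Big).
\]
We can thus define $R$ by \eqref{series} with
\[
\Psi_n=\frac{q_{\Delta_0}(0,W_{t_1})}{g_{\Delta_0}(W_{t_1})}\prod_{j=1}^na(t_j,W_{t_j})\,\frac{\partial_zq_{\Delta_j}(W_{t_j},W_{t_{j+1}})}{g_{\Delta_j}(W_{t_{j+1}}-W_{t_j})}.
\]

\begin{prop}\label{brown}
Given $\cF_u$, the variable $Y_1$ has density $\varphi R$. Hence the chain \eqref{chain} has the law of $(X_{u_i})_{i\le\ell}$. For almost every $w$,
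\[
R(w)\ge(1-|\beta|)\exp\Big(-\frac18-\frac{4(2+|w|)}{1-|\beta|}\Big).
\]
\end{prop}

\begin{proof}
Let $P_t$ be the semigroup with kernel $q_t$, and let $f$ be bounded and continuous. For $t>0$, $P_tf(z)$ is a smooth function of $(t,z)$ plus a smooth function of $(t,|z-z_0|)$. It solves the heat equation off $z_0$, and $(1+\beta)\partial_zP_tf(z_0+)=(1-\beta)\partial_zP_tf(z_0-)$. So the local time cancels in the It\^o--Tanaka formula. Conditionally on $\cF_u$ we get
\[
\E f(Y_s)=P_sf(0)+\int_0^s\E\big[a(t,Y_t)\,\partial_zP_{s-t}f(Y_t)\big]dt .
\]
Since $\int|\partial_zq_t(z,z')|dz'\le Ct^{-1/2}$, this identity extends to bounded Borel $f$. It can then be iterated, with a remainder $O(C^n/\Gamma(1+n/2))$. The result is the density $\varphi R$.

Let $Y^0$ be the process without drift, driven by a Brownian motion $W^0$, and put $\mathcal M=\int_0^1a(t,Y^0_t)dW^0_t$. Girsanov's theorem and Jensen's inequality give, for almost every $w$,
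\[
\varphi(w)R(w)\ge q_1(0,w)\exp\big(\E[\mathcal M\mid Y_1^0=w]-\tfrac18\big).
\]
We have $f(Y_1^0)=P_1f(0)+\int_0^1\partial_zP_{1-t}f(Y^0_t)dW^0_t$. By It\^o's isometry, $\E[\mathcal Mf(Y_1^0)]=\int f\varphi R_1$, where $R_1$ is the term $n=1$ of $R$. The conditional expectation above is therefore $\varphi(w)R_1(w)/q_1(0,w)$. We conclude with
\[
|R_1(w)|\le2\int_0^1\Delta_1^{-1/2}(1+\E^w|\xi_1|)\,dt_1\le4(2+|w|).\qedhere
\]
\end{proof}

\section{Exact simulation of one step}\label{sec-step}

The variable $Z$ of Lemma \ref{estim} may be negative, so it cannot serve directly as an acceptance probability. We use a Bernoulli factory. The next construction is a variant of Huber's \cite{Hu}; we give a proof because we need all moments.

\begin{lem}\label{factory}
Suppose that we can draw independent copies of a variable with values in $[-1,1]$ and mean $\rho\ge\delta$, where $\delta\in(0,1]$ is known. Then we can draw a Bernoulli variable of parameter $\rho$. The number of copies used has $L^p$ norm at most $C_p\delta^{-2}$ for every $p<\infty$.
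\end{lem}

\begin{proof}
One copy and one uniform variable give a coin showing heads with probability $(1+\rho)/2$. Put $r=(1-\rho)/(1+\rho)\le e^{-\delta}$. Since $\rho=\frac{1+\rho}2(1-r)$, it is enough to produce a Bernoulli variable of parameter $r$.

Let $c_j=\exp(\delta(1-2^{-j}))$ and $h_j=\lceil4^{j+1}/\delta\rceil$. Start a walk at position $1$ in stage $0$. In stage $j$, toss the coin repeatedly. On tails move down by one. On heads move up by one with probability $1/c_j$, and otherwise stay. At position $0$, output $1$. At position $h_j$, pass to stage $j+1$ with probability $(c_j/c_{j+1})^{h_j}\le\exp(-2^{j+1})$, and otherwise output $0$.

In stage $j$ the odds of a down move against an up move are $c_jr\le1$. Consider the quantity $(c_jr)^{\text{position}}$, set to $0$ when the output is $0$. It is a bounded martingale, both through the moves and through the changes of stage. It starts at $r$ and ends at the output, which therefore has mean $r$.

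Each toss causes a move with probability at least $1/e$. Within a stage, the squared position minus the number of moves is a submartingale. So stage $j$ takes at most $eh_j^2$ tosses on average, from any position. By the Markov property its duration has $L^p$ norm at most $C_ph_j^2$. Stage $j\ge1$ is reached with probability at most $\exp(-2^j)$, and we sum over $j$.
\end{proof}

Let $R_{\min}(w)$ be the explicit lower bound of Proposition \ref{fract} or \ref{brown}.

\begin{algo}{Exact simulation algorithm for the density $\varphi R$}
\item Draw $w$ with density proportional to $\varphi M$, by rejection from the centred normal law of variance $2$.
\item Apply Lemma \ref{factory} to independent copies of $Z/M(w)$ from Lemma \ref{estim}, with $\delta=R_{\min}(w)/M(w)$.
\item If the result is $1$, return $w$. Otherwise start again.
\end{algo}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Exactness.} Suppose first that the whole path of $S$ is drawn in advance, and condition on it. For a given block, starting point and $w$, the copies of $Z$ are independent with mean $R(w)$. A round of the last algorithm accepts $w$ with probability $R(w)/M(w)$. So the number of rounds is geometric with mean $\int\varphi M<\infty$, and the accepted value has density $\varphi R$. By Propositions \ref{fract} and \ref{brown} the output has the required law.

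Every time at which $S$ is read is a function of the values already read and of randomness independent of $S$. Drawing these values one after another from their Gaussian conditional laws therefore leaves the law of the whole run unchanged.

\emph{Cost.} Give a draw of $\Psi_n$ the size $n+1$, which is a geometric variable. We use the following fact. If the $c_i$ have a common law and each $c_i$ is independent of the event $\{\mathcal N\ge i\}$, then
\begin{equation}\label{wald}
\Big\|\sum_{i\le\mathcal N}c_i\Big\|_p\le\|c_1\|_p\sum_{i\ge1}\mathbb P(\mathcal N\ge i)^{1/p}\le2\|c_1\|_p\,\|\mathcal N\|_{2p}^2 .
\end{equation}
By \eqref{wald} and Lemma \ref{factory}, the total size of a round given $w$ has $L^p$ norm at most $C(M(w)/R_{\min}(w))^4$. Every power of this function is integrable against $\varphi M$. Apply \eqref{wald} again, to the rounds. The total size for one block then has $L^p$ norm at most $C$, uniformly in the block, the starting point and $S$. The same holds for the number of normal proposals in Step 1.

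Let $\mathcal Q$ be the sum of all sizes and numbers of proposals. Minkowski's inequality gives $\|\mathcal Q\|_p\le C\ell\le CN$ for every $p$. There are at most $\mathcal Q$ calls to $b$ and $\nu$, and $O(\mathcal Q)$ values of $S$. Updating a Cholesky factorisation produces all these values in $O(\mathcal Q^3)$ operations; a value of zero conditional variance is simply set to its conditional mean. By Lemma \ref{weights} the remaining work is also $O(\mathcal Q^3)$. Finally $\|\mathcal Q^3\|_p=\|\mathcal Q\|_{3p}^3\le CN^3$.
\end{proof}

\section{Discussion and concluding remarks}\label{sec-disc}

\subsection{Sharpness}

For $H=1/2$ there is no skew Brownian motion with $|\beta|>1$ \cite{HS}. The next proposition gives two further limits. Part (b) is a standard testing argument; \cite{BJL} has a lower bound of this kind for Brownian noise.

\begin{prop}\label{sharp}
\begin{itemize}
\item[(a)] If $H>1/2$, $b=0$ and $\nu=\beta\delta_0$ with $\beta\ne0$, then \eqref{sde} has no solution.
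\item[(b)] Let $H\le1/2$, $\nu=0$ and $KT^{1-H}\ge2$. Suppose that an algorithm sees $b$ only through calls and samples $X_T$ exactly for every Borel $b$ with $|b|\le K$. Then for some such $b$ it makes at least $K^2T^{2-2H}/6$ calls on average.
\end{itemize}
\end{prop}

\begin{proof}
(a) Let $X=x+B+\beta L$ be a solution. By \eqref{defA}, $L$ is nondecreasing and constant on every interval where $X$ does not vanish. Fix $h\in(1/2,H)$. If $s'$ and $t'$ are the first and last zeros of $X$ in $[s,t]$, then $L_t-L_s=|B_{t'}-B_{s'}|/|\beta|$. Hence $L$ and $X$ are $h$-H\"older, with some random constant $C$.

Cut $[0,T]$ into intervals of length $\delta$, and let $n$ of them contain a zero. Then $L_T\le Cn\delta^h$, and $|X|\le C\delta^h$ on these intervals. With $\eps=\delta^{2h}$,
\[
\int_0^Tg_\eps(X_s)\,ds\ge n\delta^{1-h}\varphi(C)\ge C^{-1}\varphi(C)\,L_T\,\delta^{1-2h}.
\]
As $\delta\to0$, the left side has a finite limit in probability, while $\delta^{1-2h}\to\infty$. So $L_T=0$ and $X=x+B$. But $\int_0^Tg_\eps(x+B_s)ds$ is bounded in $L^2$, because the density of $(B_s,B_t)$ is at most a constant times $s^{-H}(t-s)^{-H}$. Its mean tends to $\int_0^Tg_{s^{2H}}(x)ds>0$. It cannot tend to $0$ in probability, a contradiction.

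(b) Put $\vartheta=1/(KT^{1-H})\le1/2$. Cut $[0,T]$ into $m$ equal intervals, and let $b(t,z)=Ks_j$ on the $j$th one. Under $\mathbb P_\pm$, let the $s_j$ be independent signs of mean $\pm\vartheta$. As $m\to\infty$, the law of $(X_T-x)/T^H$ tends to the normal law of mean $\pm1$ and variance $1$. For large $m$ the two laws of the output are thus at total variation distance at least $1/2$. By Pinsker's inequality their relative entropy is at least $1/2$.

Each call reveals at most one new sign, and so adds at most $\vartheta\log\frac{1+\vartheta}{1-\vartheta}\le3\vartheta^2$ to the relative entropy of the two runs. By the chain rule, the mean number of calls under $\mathbb P_+$ is at least $1/(6\vartheta^2)$.
\end{proof}

\subsection{Concluding remarks}

Exact simulation with a local time term requires neither the Markov property nor an explicit skew density. For $H<1/2$ it is enough that the noise contains a Brownian motion together with independent rough bridges.

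Some questions remain. We do not know whether the term $\|\nu\|^{2/(1-2H)}T^2$ in Theorem \ref{main} is optimal. The exponent $3$ comes from plain Gaussian conditioning, and we have not tried to lower it. As in \cite{EM}, the drift is bounded; removing this assumption by our method would require bounds on the whole path of $S$. The observation times are fixed in advance, and the algorithm does not return the local time itself.

Finally, our constants are large and deteriorate as $H$ approaches $0$ or increases to $1/2$. We have not implemented the algorithm, and making it efficient in practice is a separate problem.

\end{document}
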